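# M5-giants on ADE singularities: Kac-Moody characters and convergence of the giant graviton expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the giant graviton expansions of the Higgs indices of M2-branes probing an arbitrary ADE singularity. The index of $m$ M5-brane giants is an explicit combination of level $m$ affine characters with non-negative coefficients. We prove the character limits and the inverse expansion conjectured by Hayashi, Nosaka and Okazaki for the $U(N)$ ADHM theory with $l$ flavors, and extend them to types D and E. We also show that convergence of the double sum expansion depends on $l$. For $l\le 4$ and almost all fugacities it converges to the index. For $l\ge5$ the unflavored expansion diverges at every $N$ and is only asymptotic.

## 1 Introduction and summary

The subject of this paper is the 3d $\mathcal N=4$ superconformal theory on $N$ M2-branes at the tip of $\mathbb C^2\times\mathbb C^2/\Gamma$, where $\Gamma\subset SU(2)$ is finite. It is dual to M-theory on $AdS_4\times S^7/\Gamma$. Its Higgs branch is the moduli space of $N$ instantons for the simply-laced Lie algebra $\mathfrak g$ attached to $\Gamma$ [1, 2]. For $\Gamma=\mathbb Z_l$ one has $\mathfrak g=\mathfrak{su}(l)$, and the theory is the infrared limit of the $U(N)$ ADHM theory with $l$ flavors.

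The Higgs index $\mathcal I_N$ depends on fugacities $x_1,x_2$ for the rotations of $\mathbb C^2$ and $y$ for $\mathfrak g$. Its finite $N$ corrections are attributed to wrapped M5-branes [3, 4, 5] and are organized in two ways:

$$\frac{\mathcal I_N}{\mathcal I_\infty}\sim\sum_{m_1,m_2\ge0}(x_1^{m_1}x_2^{m_2})^N\hat{\mathcal F}_{m_1,m_2},\tag{1.1}$$

$$\frac{\mathcal I_N}{\mathcal I_\infty}=\sum_{m\ge0}x_1^{mN}\mathcal F_m,\qquad \mathcal F_m=\hat{\mathcal F}_{m,0}.\tag{1.2}$$

The double sum (1.1) treats $x_1$ and $x_2$ equally, while in the single sum (1.2) one expands in $x_2$ first. Throughout we set

$$q=x_1x_2,\qquad p=1/q,\qquad t=1/x_1 .$$

The arguments $(x_1,x_2)$ of the M5-brane index in [6] are our $(t,q)$.

Hayashi, Nosaka and Okazaki [6] determined the first terms of $\mathcal F_m$ for $l=2,3,4$. They conjectured that two limits give the vacuum character of $\widehat{\mathfrak{su}}(l)_m$ and the $m$-th power of that of $\widehat{\mathfrak{su}}(l)_1$. They also conjectured a large $m$ formula and an inverse expansion. Dorey and Roehl [7] then expressed the coefficients for type A orbifolds through affine fermionic forms and related them to vertex algebras. Roehl and Şanlı [8] studied these expressions in a Cardy-like limit. The recent proposals for full M5-brane indices [9, 10, 11] concern flat space or singularities transverse to the M5-branes, whereas here the orbifold acts along the M5-branes.

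We obtain the following results.

1. **Single sum.** For every simply-laced $\mathfrak g$, the expansion (1.2) is exact for all $N\ge0$. The large $m$ formula and the inverse expansion hold as well.

2. **Kac-Moody structure.** For every simply-laced $\mathfrak g$,
$$\mathcal F_m=\sum_\lambda b_{m,\lambda}(t,x_2)\,\chi_{m,\lambda}(y;x_2),\qquad b_{m,\lambda}\in\mathbb Z_{\ge0}[[t,x_2]],\tag{1.3}$$
where $\chi_{m,\lambda}$ are integrable characters of $\hat{\mathfrak g}$ at level $m$. The coefficients are given explicitly by (4.5). Thus the level $m$ structure is present at all values of the fugacities. Both limits conjectured in [6] hold in all types.

3. **Double sum.** The series (1.1) is always an asymptotic expansion at large $N$. For $\mathfrak{su}(2)$, $\mathfrak{su}(3)$, $\mathfrak{su}(4)$ and $\mathfrak{so}(8)$ it converges absolutely to the index for almost all $0<x_1,x_2<1$. For $\mathfrak{su}(l)$ with $l\ge5$ and $y=1$, its coefficients grow at least as the exponential of the cube of the wrapping number, so it diverges.

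Our starting point is the monopole formula for the mirror affine quiver. In type A it is known to equal the ADHM Higgs index. In types D and E we adopt it as the definition of the index, following [2]. In type A the fermionic description of the coefficients in section 3 is due in substance to [7]. We derive it for all types because the later arguments need it. Our main advances beyond [6, 7] are the positive formula (4.5), the extension to types D and E, and the results on convergence and divergence.

### 1.1 Future works

- For $D_n$ with $n\ge5$ and for $E_{6,7,8}$ our convergence criterion fails. We expect (1.1) to diverge there, but our proof of divergence uses a positivity property special to type A.
- The data of [6] suggest that the coefficients stay non-negative after the W-algebra factor is removed from $\mathcal F_m$. This does not follow from (1.3).
- It would be useful to find a resummation of (1.1) for $l\ge5$, and a bulk interpretation of the alternating configurations that cause the divergence.

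### 1.2 Structure

Section 2 rewrites the grand canonical index as a one-dimensional lattice sum. Section 3 obtains the expansion coefficients from its poles. Section 4 treats the single sum and the affine characters, and section 5 treats the double sum. Appendix A proves the identity for fermionic sums used in section 4.

## 2 M2-branes on ADE singularities

Let $\mathfrak g$ have rank $r$, root lattice $R$ and highest root $\theta$. The affine algebra has simple roots $\alpha_0,\dots,\alpha_r$, fundamental weights $\omega_i$, Cartan matrix $C_{ij}=(\alpha_i,\alpha_j)$ and null root $\delta=\sum_ia_i\alpha_i$ with $a_0=1$. Its root lattice is $\mathbb Z\delta\oplus R$.

For $\gamma=\sum_i\gamma^i\alpha_i$ we write $\gamma\ge0$ if all $\gamma^i\ge0$. A weight $\Lambda$ has Dynkin labels $\Lambda^{(i)}=(\Lambda,\alpha_i)$, level $(\Lambda,\delta)$ and finite part $\bar\Lambda\in R\otimes\mathbb R$. We put

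$$(q)_\gamma=\prod_i(q;q)_{\gamma^i},\qquad (p)_\Lambda=\prod_i(p;p)_{\Lambda^{(i)}},\qquad \kappa=(q;q)_\infty^{-r-1},$$

with $1/(q;q)_n=0$ for $n<0$.

### 2.1 Higgs indices

The mirror theory is the affine quiver with gauge group $\prod_iU(Na_i)$ and one flavor at node $0$. Its monopole formula [12, 2] is a sum over integer fluxes $b^i_1\ge\dots\ge b^i_{Na_i}$:

$$\mathcal I_N=\sum_b q^{\mathcal R(b)}\prod_{k\in\mathbb Z}\frac{z^{kd_k}}{(q)_{d_k}},\tag{2.1}$$

$$\mathcal R(b)=\frac12\sum_a|b^0_a|-\frac14\sum_{i,j}C_{ij}\sum_{a,a'}|b^i_a-b^j_{a'}| .\tag{2.2}$$

Here $d_k^i$ is the number of fluxes at node $i$ equal to $k$, and $z^\gamma=\prod_iz_i^{\gamma^i}$. The fugacities are $x_1=q^{1/2}z^\delta$, $x_2=q^{1/2}z^{-\delta}$ and $y^h=z^h$ for $h\in R$.

Formula (2.1) is the Hilbert series of the Coulomb branch of the quiver [13]. In type A that Coulomb branch is isomorphic to the ADHM quotient [14], so (2.1) is the index studied in [6].

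### 2.2 Grand canonical index

Let $n_k=\sum_{j\ge k}d_j$. The distance $|b-b'|$ counts the integers $k$ for which exactly one of $b,b'$ is at least $k$. Hence the second term of (2.2) equals

$$-\frac12\sum_k(n_k,N\delta-n_k)=\frac12\sum_k(n_k,n_k).$$

This depends only on the *heights* $h_k=\bar n_k\in R$, which vanish for large $|k|$. We have $d_k=c_k\delta+h_k-h_{k+1}$ with $c_k\ge0$ and $\sum_kc_k=N$. After summing over $N$ the $c_k$ are independent, and

$$\Xi(u)=\sum_{N\ge0}u^N\mathcal I_N=\sum_{(h_k)}\prod_{k\in\mathbb Z}q^{\frac12(h_k,h_k)}\,y^{h_k}\,E_{h_k-h_{k+1}}(u\xi_k).\tag{2.3}$$

Here $\xi_k=x_1^k$ for $k\ge0$, $\xi_k=x_2^{-k}$ for $k\le0$, and

$$E_\sigma(v)=\sum_{c\ge0}\frac{v^c}{(q)_{c\delta+\sigma}},\qquad\sigma\in R .\tag{2.4}$$

We call $E_{h_k-h_{k+1}}(u\xi_k)$ the factor at site $k$.

### 2.3 Fermionic sums

For a finitely supported sequence of weights $\nu=(\nu_1,\nu_2,\dots)$, define

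$$S_\nu(z)=\sum_{\gamma_1\ge\gamma_2\ge\cdots\ge0}\ \prod_{k\ge1}\frac{q^{\frac12(\gamma_k,\gamma_k)-(\nu_k,\gamma_k)}z^{\gamma_k}}{(q)_{\gamma_k-\gamma_{k+1}}},\qquad X_\nu=\frac{S_\nu}{S_0},\tag{2.5}$$

where $\gamma_k=0$ for large $k$. These sums come from the theory of quivers [15, 16]; see [7, 17] for their relation to monopole formulas. In terms of $g_k=\bar\gamma_k$ and $L_k=\sum_{j\le k}(\nu_j,\delta)$,

$$S_\nu(z)=\sum_{(g_k)}\prod_{k\ge1}q^{\frac12(g_k,g_k)-(\nu_k,g_k)}\,z^{g_k}\,E_{g_k-g_{k+1}}\big(z^{k\delta}q^{-L_k}\big).\tag{2.6}$$

Hua's formula [15] states that $S_0=\mathrm{PE}\big[\frac q{1-q}\sum_{\alpha>0}\mathsf A_\alpha(p)z^\alpha\big]$, where PE is the plethystic exponential and $\mathsf A_\alpha$ are the Kac polynomials. For an affine quiver these are $1$ for real roots and $p+r$ for imaginary roots. Therefore

$$S_0(z)=\mathrm{PE}\Big[\frac q{1-q}\sum_{\alpha\in\Phi_+}z^\alpha+\frac{z^\delta(1+q\chi_{\rm adj})}{(1-q)(1-z^\delta)}\Big],\tag{2.7}$$

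where $\Phi_+$ is the set of positive roots of $\mathfrak g$ and $\chi_{\rm adj}$ is its adjoint character.

We use two specializations $z_\pm$, defined by $z_+^\delta=x_1$, $z_-^\delta=x_2$ and $z_\pm^h=y^{\pm h}$. We write $[m]=(\omega_0,\dots,\omega_0,0,\dots)$ with $m$ nonzero entries. A single weight $\Lambda$ stands for the sequence $(\Lambda,0,\dots)$.

## 3 Determination of expansion coefficients

We read the coefficients from the poles of $\Xi$, following the idea of [4]. In this section and in section 5 we take $|y|=1$ and $x_a=e^{-\Delta_a}$, with $\Delta_a>0$ and $\Delta_1/\Delta_2$ irrational. The letter $M$ denotes constants depending only on $\mathfrak g,x_1,x_2$.

Euler's identity gives $1/(q)_\gamma=\kappa\sum_\Lambda q^{(\Lambda,\gamma)}/(p)_\Lambda$, summed over dominant integral weights modulo $\delta$. It holds for every $\gamma$, including those for which the left side vanishes. Let $c(\sigma)$ be the least $c$ with $c\delta+\sigma\ge0$. Summing over $c\ge n$, for any integer $n\le c(\sigma)$, we get

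$$E_\sigma(v)=\kappa\sum_{j\ge0}\frac{(vq^j)^n}{1-vq^j}\sum_{(\Lambda,\delta)=j}\frac{q^{(\Lambda,\sigma)}}{(p)_\Lambda}.\tag{3.1}$$

This continues $E_\sigma$ meromorphically. The choice $n=c(\sigma)$ gives

$$|E_\sigma(v)|\le \frac{M|v|^{c(\sigma)}}{\operatorname{dist}(v)},\qquad \operatorname{dist}(v)=\inf_{j\ge0}|1-vq^j| .\tag{3.2}$$

To continue $\Xi$ to a given disc, choose $K_-<0<K_+$ with $|u\xi_{K_\pm}|\le\frac12$ on that disc. By (2.4) the factors at the sites $K_\pm$ are bounded by $2\kappa$. Since $E_\sigma$ has non-negative Taylor coefficients, the sums over the two tails $(h_k)_{k>K_+}$ and $(h_k)_{k\le K_-}$ are bounded by $2\kappa S_0(z_\pm)|_{y=1}$. These bounds are finite by (2.7) and independent of the other heights. For the finitely many remaining heights, the Gaussian factors dominate (3.2), because $c(\sigma)$ grows linearly in $\sigma$. So $\Xi$ is meromorphic on $\mathbb C$. The same argument continues $S_\nu$ through (2.6).

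The possible poles are at $u=x_1^{-m_1}x_2^{-m_2}$. They are simple, since only the factor at site $m_1-m_2$ is singular there. We define

$$\mathcal I_\infty\hat{\mathcal F}_{m_1,m_2}=\lim_{u\to x_1^{-m_1}x_2^{-m_2}}(1-ux_1^{m_1}x_2^{m_2})\,\Xi(u),\qquad \hat{\mathcal F}_{0,0}=1.\tag{3.3}$$

Take $(m_1,m_2)=(m+j,j)$ with $m\ge0$. By (3.1), the factor at site $m$ is replaced by

$$\kappa\sum_{(\Lambda,\delta)=j}\frac{q^{(\Lambda,h_m)}\,q^{-(\Lambda,h_{m+1})}}{(p)_\Lambda}.$$

For each $\Lambda$ the sum (2.3) now splits into two independent halves.

- On the right put $g_k=h_{m+k}$. The argument at site $m+k$ is $x_1^kq^{-j}$, so (2.6) gives $S_\Lambda(z_+)$.
- On the left put $g_k=-h_{m+1-k}$. The argument at site $m-k$ is $x_2^kq^{-j-\min(k,m)}$, which gives $S_{\Lambda+[m]}(z_-)$.

Using (2.7) for $m=j=0$, we obtain

$$\mathcal I_\infty=\kappa S_0(z_+)S_0(z_-)=\mathrm{PE}\Big[\frac{x_1+x_2-q+q\chi_{\rm adj}}{(1-x_1)(1-x_2)}\Big],\tag{3.4}$$

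$$\hat{\mathcal F}_{m+j,j}=\sum_{(\Lambda,\delta)=j}\frac{X_\Lambda(z_+)\,X_{\Lambda+[m]}(z_-)}{(p)_\Lambda},\qquad\text{in particular}\qquad \mathcal F_m=X_{[m]}(z_-).\tag{3.5}$$

The coefficient $\hat{\mathcal F}_{j,m+j}$ follows by exchanging $z_+$ and $z_-$.

Cauchy's theorem on a circle $|u|=\varrho$ free of poles gives, as $N\to\infty$,

$$\frac{\mathcal I_N}{\mathcal I_\infty}=\sum_{x_1^{m_1}x_2^{m_2}>1/\varrho}(x_1^{m_1}x_2^{m_2})^N\hat{\mathcal F}_{m_1,m_2}+O(\varrho^{-N}).\tag{3.6}$$

Thus (1.1) is an asymptotic expansion to all orders for every $\mathfrak g$.

## 4 Single sum expansion

### 4.1 Exactness at finite $N$

We now work order by order in $q$ at fixed $x_1$, which is the same as expanding in $x_2$ first. The coefficients are initially Laurent series in $x_1$.

At each order in $q$, the quantity $1/(q)_{c\delta+\sigma}$ equals $\kappa$ for large $c$. Hence $E^\circ_\sigma(v)=(1-v)E_\sigma(v)$ lies in $\mathbb Z[v][[q]]$ and satisfies

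$$E^\circ_\sigma(1)=\kappa,\qquad E^\circ_0(v)=1+O(q).\tag{4.1}$$

The function $\Pi(u)=(u;x_1)_\infty\,\Xi(u)$ is (2.3) with $E$ replaced by $E^\circ$ at the sites $k\ge0$. At order $q^n$ the heights are bounded and at most $n$ of them are nonzero. Every site with $h_k=h_{k+1}$ contributes $1+O(q)$. So only boundedly many sites contribute nontrivially, each with bounded degree in $u$. It follows that **each order of $\Pi(u)$ is a polynomial in $u$**.

We may therefore substitute $u=t^m$. By (4.1) the factor at site $m$ becomes $\kappa$, and the sum splits as in section 3:

$$\Pi(t^m)=\Pi(1)\,(t;t)_m\,\mathcal F_m,\qquad \Pi(1)=(x_1;x_1)_\infty\,\mathcal I_\infty=\mathrm{PE}\Big[\frac{x_2+q\chi_{\rm adj}}{(1-x_1)(1-x_2)}\Big].\tag{4.2}$$

The product $(t;t)_mS_{[m]}(z_-)$ has factors $E^\circ(t^k)$ for $k\le m$ and $E(t^kq^{k-m})$ for $k>m$. At order $q^n$, only the term $c=0$ contributes beyond site $m+n$, which forces $g_k\ge g_{k+1}$ there. Hence only finitely many height configurations occur, and $(t;t)_m\mathcal F_m\in\mathbb Z[t,y^{\pm1}][[q]]$. Lagrange interpolation in (4.2) then shows that the coefficients of $\Pi$ are rational in $x_1$, with finite poles only at $0$ and at roots of unity.

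For all integers $N$ and $a$, Euler's identities give

$$[u^N]\frac{u^a}{(u;x_1)_\infty}=\frac{(x_1^{N-a+1};x_1)_\infty}{(x_1;x_1)_\infty}=\frac1{(x_1;x_1)_\infty}\sum_{m\ge0}\frac{x_1^{mN}\,t^{ma}}{(t;t)_m}.\tag{4.3}$$

Apply this to the finitely many monomials of $\Pi$ at a given order and use (4.2). The result is (1.2), for every $N\ge0$. At each order in $x_2$ the sum over $m$ converges for $0<|x_1|<1$.

### 4.2 Multiple M5-branes

For a dominant $\lambda\in R$ with $(\lambda,\theta)\le m$, let

$$\chi_{m,\lambda}(y;x_2)=e^{-m\omega_0}\operatorname{ch}V(m\omega_0+\lambda),\qquad e^{-\delta}=x_2,\quad e^h=y^h,$$

where $V(\Lambda)$ is the integrable module of highest weight $\Lambda$. The vacuum character is $\chi_{m,0}$.

A *path* is an eventually constant sequence $\lambda_0=0,\lambda_1,\lambda_2,\dots$ of dominant elements of $R$ with $(\lambda_k,\theta)\le\min(k,m)$. We denote its limit by $\lambda_\infty$ and set

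$$P_k=\min(k,m)\,\omega_0+\lambda_k,\qquad \sigma_k=\lambda_{k-1}-2\lambda_k+\lambda_{k+1}.$$

For a dominant weight $P$, let $B(P,d)=\prod_i\binom{P^{(i)}+d^i}{d^i}_p$ if $d\ge0$, and $B(P,d)=0$ otherwise. Define

$$W_k=\sum_{c\ge0}x_2^{kc}\Big[B(P_k,\sigma_k+c\delta)-B\big(P_k,\sigma_k+(c-1)\delta\big)\Big].\tag{4.4}$$

Then the M5-brane index is

$$\boxed{\ \mathcal F_m=\sum_{\rm paths}\chi_{m,\lambda_\infty}(y;x_2)\prod_{k\ge1}p^{\frac12|\lambda_k-\lambda_{k-1}|^2}\,W_k,\qquad p=\frac t{x_2}.\ }\tag{4.5}$$

To derive this we use the following identity, proved in Appendix A. With $z^\gamma=e^{-\gamma}$, $\nu=[m]$ and $P_k=\sum_{j\le k}(\nu_j-\gamma_j)$,

$$e^{m\omega_0}X_{[m]}=(e^{-\delta};e^{-\delta})_\infty\sum_{\substack{\gamma_1\ge\gamma_2\ge\cdots\\ \text{all }P_k\text{ dominant}}}\operatorname{ch}V(P_\infty)\prod_{k\ge1}p^{\frac12(\gamma_k,\gamma_k)}B(P_k,\gamma_k-\gamma_{k+1}).\tag{4.6}$$

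The finite parts $\lambda_k=\bar P_k$ form a path, and $\bar\gamma_k=\lambda_{k-1}-\lambda_k$. For a fixed path we have $\gamma_k-\gamma_{k+1}=\sigma_k+c_k\delta$ with independent $c_k$, and the character in (4.6) is $e^{m\omega_0}x_2^{\sum_kkc_k}\chi_{m,\lambda_\infty}$. Multiplying the sum over $c_k$ by the factor $1-x_2^k$ of the prefactor gives $W_k$. This proves (4.5).

The polynomial $B(P,d)$ counts tuples of partitions fitting in boxes of sizes $P^{(i)}\times d^i$. Adding $\delta$ to $d$ enlarges every box, so each bracket in (4.4) has non-negative coefficients. There is therefore no cancellation in (4.5). Since $\mathcal F_m$ has no negative powers of $x_2$ by section 4.1, no individual term has any. This proves (1.3).

**The level $m$ limit.** Sending $t\to0$ at fixed $x_2$ sets $p=0$. Only the constant path survives, and its $W_k$ become $1$. Hence

$$\lim_{t\to0}\mathcal F_m=\chi_{m,0}(y;x_2).\tag{4.7}$$

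**The W-algebra factor.** For the constant path and general $p$, the $q$-binomial theorem gives $W_k=\prod_{n=1}^{\min(k,m)}(1-t^nx_2^{k-n})^{-1}$. This path therefore contributes $\chi_{m,0}/\prod_{n=1}^m(t^n;x_2)_\infty$. The denominator is the factor that refines the vacuum character of $\mathcal W(\mathfrak{gl}(m))$ in [6]. As in that paper, we put

$$F_m=\mathcal F_m\prod_{n=1}^m(t^n;x_2)_\infty .$$

**The limit $t=1$.** At $t=1$ the first $m$ site factors of $(t;t)_mS_{[m]}(z_-)$ all equal $\kappa$ by (4.1). The heights $g_1,\dots,g_m$ decouple, and each gives $\Theta=\sum_{g\in R}q^{(g,g)/2}y^g$. The remaining heights give $S_0(z_-)$. Thus $(t;t)_m\mathcal F_m\to(\kappa\Theta)^m$. Since $\chi_{1,0}=\Theta/(q;q)_\infty^r$ [18] and $q=x_2$ at this point,

$$F_m\big|_{t=1}=\chi_{1,0}(y;x_2)^m .\tag{4.8}$$

For $\mathfrak g=\mathfrak{su}(l)$, equations (4.7) and (4.8) are the two character conjectures of [6].

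### 4.3 One and two M5-branes

For $m=1$ the constant path is the only path, because $0$ is the only dominant element of $R$ with $(\lambda,\theta)\le1$. In every simply-laced type we thus have

$$\mathcal F_1=\frac{\chi_{1,0}(y;x_2)}{(t;x_2)_\infty}.$$

For $\mathfrak{su}(2)$ and $m=2$, a path alternates between $0$ and the positive root $\alpha$, jumping at positions $2\le n_1<\dots<n_j$. Relative to the constant path, (4.4) and (4.5) assign the weight $px_2^n$ to an upward jump at $n$ and $px_2^{n-1}$ to a downward jump. Summing over the positions gives

$$F_2=\chi_{2,0}\sum_{j\text{ even}}\frac{t^jx_2^{j^2/2}}{(x_2;x_2)_j}+\chi_{2,\alpha}\sum_{j\text{ odd}}\frac{t^jx_2^{(j^2+1)/2}}{(x_2;x_2)_j}.\tag{4.9}$$

The powers $t,t^2,t^3,t^4$ first occur at orders $x_2,x_2^2,x_2^5,x_2^8$, in representations of dimensions $3,1,3,1$. This agrees with the expansions listed in [6].

### 4.4 Inverse giant graviton expansion

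Write $\Pi(u)=\sum_a\Pi_au^a$. At each order in $x_2$, the equation $\mathcal I_n=\sum_a\Pi_a/(x_1;x_1)_{n-a}$ is an identity of rational functions of $x_1$. We can therefore evaluate it at $x_1=1/t$ with $0<|t|<1$. There $\sum_nu^n/(x_1;x_1)_n=(tu;t)_\infty$, so

$$\sum_{n\ge0}u^n\,\mathcal I_n(1/t,x_2,y)=(tu;t)_\infty\,\Pi(u).$$

Setting $u=t^m$ and using (4.2), we find for all $m\ge0$

$$\mathcal F_m=\mathcal F_\infty\sum_{n\ge0}t^{mn}\,\mathcal I_n(1/t,x_2,y),\qquad \mathcal F_\infty=\frac1{(t;t)_\infty\Pi(1)}=\mathrm{PE}\Big[\frac{t+x_2\chi_{\rm adj}}{(1-t)(1-x_2)}\Big].\tag{4.10}$$

Since $\Pi(0)=1$, the factor $\mathcal F_\infty$ is the large $m$ limit of $\mathcal F_m$. This proves the inverse expansion and the large $m$ formula of [6] in all types.

## 5 Double sum expansion

Whether one may send $\varrho\to\infty$ in (3.6) depends on the growth of $\Xi$. Put $|u|=e^\mu$, $\Delta=\Delta_1+\Delta_2$ and

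$$s_k=\max\big(0,(\mu+\log\xi_k)/\Delta\big),$$

so that $|u\xi_k|=q^{-s_k}$ whenever $s_k>0$. The sequence $s_k$ is a tent function of height and width $O(\mu)$. In particular $\sum_ks_k$ grows as $\mu^2$, and

$$\frac\Delta2\sum_ks_k^2=\frac{\mu^3}{6\Delta_1\Delta_2}+O(\mu^2).\tag{5.1}$$

### 5.1 Convergence for $l\le4$ and for $\mathfrak{so}(8)$

We make two assumptions.

- Every nonzero eigenvalue of $C$ is at least $2$. This holds for $A_1,A_2,A_3,D_4$, whose nonzero eigenvalues are $\{4\}$, $\{3,3\}$, $\{2,2,4\}$ and $\{2,2,2,4\}$.
- For nonzero $(a,b)\in\mathbb Z^2$, the quantity $|a\Delta_1-b\Delta_2|$ is bounded below by a constant times a fixed negative power of $|a|+|b|$. This holds for almost all $\Delta_1/\Delta_2$.

We show that, for some $\epsilon>0$,

$$|\hat{\mathcal F}_{m_1,m_2}|\le Me^{-\epsilon(m_1\Delta_1+m_2\Delta_2)^2},\tag{5.2}$$

and that (1.1) is an equality for every $N\ge0$.

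**One site.** Let $|v|=q^{-s}$ with $s>0$. We have $|(p)_\Lambda|^{-1}\le\kappa\, q^{\frac12\sum_i\Lambda^{(i)}(\Lambda^{(i)}+1)}$. In (3.1), bound each Gaussian sum over $\Lambda^{(i)}$ by a constant times its real maximum. This gives $|E_\sigma(v)|\le Mq^{f(n)}/\operatorname{dist}(v)$ for all integers $n\le c(\sigma)$, where

$$f(n)=-ns+\sum_i\min_{\zeta\ge0}\Big[\tfrac12\zeta(\zeta+1)+\zeta(\sigma^i+na_i)\Big].$$

The minimizers are $\zeta_i(n)=\max(0,-\frac12-\sigma^i-na_i)$. For real $n$ the function $f$ is concave, and $f'(n)=-s+\sum_ia_i\zeta_i(n)$ has Lipschitz constant $\sum_ia_i^2$.

Since $f'(c(\sigma))=-s$, the maximum lies at some $n_*<c(\sigma)$. Replacing $n_*$ by $\lceil n_*\rceil$ changes $f$ by a bounded amount. The numbers $\zeta_i(n_*)$ are the labels of a real dominant weight $\Lambda$ of level $s$, and

$$|E_\sigma(v)|\le\frac M{\operatorname{dist}(v)}\,q^{\frac12\|\Lambda\|^2+\frac12\sum_i\Lambda^{(i)}+(\Lambda,\sigma)},\qquad\|\Lambda\|^2=\sum_i(\Lambda^{(i)})^2 .\tag{5.3}$$

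For $|v|\le1$ the same bound holds with $\Lambda=0$, by (3.2).

**The sum over heights.** Suppose that all $\operatorname{dist}(u\xi_k)$ exceed a fixed negative power of $\mu$. Take $K_\pm=O(\mu)$ as in section 3 and apply (5.3) at the sites between them. For each height configuration this gives real dominant weights $\Lambda_k$ of level $s_k$, which we extend by zero to the other sites. With $D_k=\Lambda_k-\Lambda_{k-1}$, the total exponent of $q$ is

$$\frac12\sum_k|h_k+\bar D_k|^2+\frac12\sum_k\Big(\|\Lambda_k\|^2-|\bar D_k|^2\Big)+\frac12\sum_{k,i}\Lambda_k^{(i)}.\tag{5.4}$$

We claim that the middle sum is bounded below by $-M\mu$. For a weight $D$ of level zero, $|\bar D|^2$ is the quadratic form of the pseudo-inverse of $C$ evaluated on the Dynkin labels. Our first assumption therefore gives $|\bar D|^2\le\frac12\|D\|^2$. Apply this to $D_k-\tau_k\omega_0$, where $\tau_k=s_k-s_{k-1}$:

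$$|\bar D_k|^2\le\tfrac12\|D_k\|^2-\tau_kD_k^{(0)}+\tfrac12\tau_k^2 .$$

The labels of the $\Lambda_k$ are non-negative, so $\|D_k\|^2\le\|\Lambda_k\|^2+\|\Lambda_{k-1}\|^2$. Also $\sum_k\tau_k^2=O(\mu)$. Finally,

$$\sum_k\tau_kD^{(0)}_k=\sum_k(\tau_k-\tau_{k+1})\Lambda_k^{(0)}=O(\mu),$$

because $\tau_k$ changes only near the three corners of the tent. This proves the claim.

The last sum in (5.4) is at least $\sum_ks_k/\max_ia_i$, which grows as $\mu^2$. For the first sum, $|\bar D_k|\le M\mu$ gives $|h_k+\bar D_k|\ge|h_k|-M\mu$. So summing over each $h_k$ costs only a power of $\mu$, as does each factor $M/\operatorname{dist}$. There are $O(\mu)$ sites, and therefore

$$|\Xi(u)|\le\exp\big(-2\epsilon\mu^2+O(\mu\log\mu)\big)\tag{5.5}$$

for some $\epsilon>0$.

By the second assumption, the relative spacing of the poles near $|u|=e^\mu$ is at least a negative power of $\mu$. Hence (5.5) applies on a small circle around each pole, which gives (5.2). It also applies on circles $|u|=\varrho$ midway between consecutive poles. The remainder in (3.6) therefore tends to zero as $\varrho\to\infty$, for every $N\ge0$.

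### 5.2 Divergence for $l\ge5$

Let $\mathfrak g=\mathfrak{su}(l)$ and $y=1$. For any irrational $\Delta_1/\Delta_2$ we show that

$$\boxed{\ \log|\hat{\mathcal F}_{m_1,m_2}|\ge\Big(\frac{\lfloor l^2/4\rfloor}{l}-1\Big)\frac{\mu^3}{6\Delta_1\Delta_2}-O(\mu^2),\qquad\mu=m_1\Delta_1+m_2\Delta_2 .\ }\tag{5.6}$$

The bracket is positive exactly when $l\ge5$. In that case the terms of (1.1) tend to infinity in absolute value, for every $N$.

**Positivity.** The entire function $\tilde E_\sigma(v)=(v;q)_\infty E_\sigma(v)$ has non-negative Taylor coefficients. To see this, write the Durfee rectangle identity as

$$\frac1{(q;q)_{c-n}(q;q)_{c+b}}=\sum_{n'}\frac{q^{(n'-n)(n'+b)}}{(q;q)_{n'-n}(q;q)_{n'+b}}\cdot\frac1{(q;q)_{c-n'}} .$$

The coefficients on the right are non-negative and independent of $c$. In type A all $a_i$ equal $1$. We may thus start from $1/(q;q)_c$ and apply the identity with $b=\sigma^1,\dots,\sigma^r$ in turn. The result is $1/(q)_{c\delta+\sigma}=\sum_{n\ge0}\pi_n/(q;q)_{c-n}$ with $\pi_n\ge0$. Hence $\tilde E_\sigma(v)=\sum_n\pi_nv^n$.

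By (3.1), the values at the points $q^{-j}$ are

$$\tilde E_\sigma(q^{-j})=\frac1{(q;q)_\infty^{r}}\sum_{(\Lambda,\delta)=j}\frac{(p;p)_j}{(p)_\Lambda}\,q^{(\Lambda,\sigma)} .$$

The ratios are $p$-multinomial coefficients, so they are at least $1$. As $\tilde E_\sigma$ is increasing on the positive axis, we obtain for $s\ge0$

$$\tilde E_\sigma(q^{-s})\ge q^{(\Lambda,\sigma)}\quad\text{for every dominant integral }\Lambda\text{ of level }\lfloor s\rfloor.\tag{5.7}$$

We also have $\tilde E_0(v)\ge1$ for $v\ge0$.

Now consider the entire function

$$G(u)=\Xi(u)\prod_{a,b\ge0}(1-ux_1^ax_2^b)=\sum_{(h_k)}\prod_kq^{\frac12(h_k,h_k)}\tilde E_{h_k-h_{k+1}}(u\xi_k).$$

All terms have non-negative Taylor coefficients. For $u=e^\mu$, any single height configuration therefore gives a lower bound.

**An alternating configuration.** Let $i=\lfloor l/2\rfloor$, so that $|\bar\omega_i|^2=\lfloor l^2/4\rfloor/l$. Take $\Lambda_k=\lfloor s_k\rfloor\omega_i$ for even $k$ and $\Lambda_k=\lfloor s_k\rfloor\omega_0$ for odd $k$. Then

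$$\bar\Lambda_k-\bar\Lambda_{k-1}=(-1)^ks_k\bar\omega_i+O(1).$$

If $s_{k-1}$ and $s_k$ are both positive, let $h_k$ be a point of $R$ nearest to $-(-1)^ks_k\bar\omega_i$. Otherwise let $h_k=0$. The sites with $s_k=0$ then carry $\tilde E_0\ge1$, and at the other sites we use (5.7). With (5.1), this gives

$$\log G(e^\mu)\ge-\Delta\sum_k\Big[\tfrac12(h_k,h_k)+(\Lambda_k-\Lambda_{k-1},h_k)\Big]=|\bar\omega_i|^2\frac{\mu^3}{6\Delta_1\Delta_2}+O(\mu^2).\tag{5.8}$$

By (3.3), $\mathcal I_\infty\hat{\mathcal F}_{m_1,m_2}$ equals $G(e^\mu)$ divided by $\prod_{(a,b)\ne(m_1,m_2)}(1-e^\mu x_1^ax_2^b)$. The logarithm of the modulus of this product is at most

$$\sum_k\log(-e^\mu\xi_k;q)_\infty=\frac{\mu^3}{6\Delta_1\Delta_2}+O(\mu^2).$$

Subtracting this from (5.8) proves (5.6).

The saddle found in [8], where $\Delta_a\to0$ is taken first, has the cubic term $-\mu^3/(6l\Delta_1\Delta_2)$. By (5.6), for $l\ge5$ it does not describe the large wrapping behavior of the unflavored coefficients at fixed $\Delta_a$. The single sum is unaffected, since it is summed order by order in $x_2$.

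## A Restricted fermionic sums

We prove (4.6). It is an affine form of the equality of restricted and unrestricted fermionic sums. That equality was conjectured in [19], proved in finite simply-laced type in [20], and discussed for general quivers in [16]. The product formula (A.1) is from [16], and removing non-dominant terms starting from the largest index follows the strategy of [20]. All series below are formal in $z$, with coefficients in $\mathbb Q(q)$.

### A.1 Binomial form

For any integer $P$, the $q$-binomial theorem gives

$$\sum_{d'+d''=d}\frac{q^{Pd''}}{(q;q)_{d'}(p;p)_{d''}}=\frac{(q^{P+1};q)_d}{(q;q)_d}=:\binom{P+d}d_q=q^{Pd}\binom{P+d}d_p .$$

Let $\mathcal N_\nu=S_\nu\cdot S_0|_{q\to p}$. Call the two summation variables $\gamma'$ and $\gamma''$, and put $\gamma=\gamma'+\gamma''$, $d_k=\gamma_k-\gamma_{k+1}$ and $P_k=\sum_{j\le k}(\nu_j-\gamma_j)$. The exponent of $q$ is

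$$\sum_k\Big[\tfrac12(\gamma_k,\gamma_k)-(\nu_k,\gamma_k)+(P_k,d_k'')\Big].$$

Summing over $d''_k$ and using $\sum_k(P_k,d_k)=\sum_k(\nu_k-\gamma_k,\gamma_k)$, we get

$$\mathcal N_\nu=\sum_\gamma\prod_kp^{\frac12(\gamma_k,\gamma_k)}z^{\gamma_k}\prod_i\binom{P_k^{(i)}+d^i_k}{d_k^i}_p .\tag{A.1}$$

This also holds if all sequences are truncated by $\gamma_{K+1}=0$.

### A.2 Rank one

For $\eta\in\mathbb Z^K$, let $|\eta|=\sum_k\eta_k$ and

$$A_\eta=\sum_{n_1\ge\dots\ge n_K\ge n_{K+1}=0}\ \prod_{k=1}^K\frac{q^{n_k^2-\eta_kn_k}z^{n_k}}{(q;q)_{n_k-n_{k+1}}},\qquad A^*_\eta=A_\eta|_{q\to p}.$$

Insert $p^{n_k}-p^{n_{k+1}}$ in the sum and shift $n_k\to n_k+1$. With $e_k$ the unit vectors, this gives

$$A_{\eta+e_k}-A_{\eta+e_{k+1}}=zp^{\eta_k}(A_{\eta-e_k}-A_{\eta-e_{k-1}}),$$

where $e_{K+1}=0$ and $A_{\eta-e_0}$ is read as $0$. Summing over $k=j,\dots,K$, we obtain

$$A_{\eta+e_j}-A_\eta=z\sum_{k=j}^{K-1}(p^{\eta_k}-p^{\eta_{k+1}})A_{\eta-e_k}+zp^{\eta_K}A_{\eta-e_K}-zp^{\eta_j}A_{\eta-e_{j-1}} .\tag{A.2}$$

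This has two consequences.

**(a)** *If $K=\infty$ and $\eta$ is a partition, then $z^{-|\eta|/2}A_\eta/A_0$ is a polynomial in $z^{1/2}+z^{-1/2}$.*

For $K\to\infty$ the term $zp^{\eta_K}A_{\eta-e_K}$ becomes $zA_\eta$. Write a nonzero partition as $\eta+e_j$, where $j$ is its length. Then (A.2) expresses $A_{\eta+e_j}$ as $(1+z)A_\eta$ plus multiples of $zA_{\eta-e_k}$ in which $\eta-e_k$ is a partition. The claim follows by induction on $|\eta|$.

We also need $A_0=1/(qz;q)_\infty$, which is Hua's formula for a single node. It implies $A_0A_0^*=1-z$.

**(b)** *Let $K$ be finite, let $\eta',\eta''\in\mathbb Z^K$ be non-increasing, and set $P=|\eta'|+|\eta''|-2b$. If $-1-\eta'_K-\eta''_K\le P\le-1$, then $[z^b]A_{\eta'}A^*_{\eta''}=0$.*

We use induction on $K$ and, for fixed $K$, on $-P$.

Suppose $P=-1$. The computation of section A.1 gives

$$A_{\eta'}A^*_{\eta''}=\sum_n\prod_kq^{n_k^2-\eta_k'n_k}z^{n_k}\binom{P_k+n_k-n_{k+1}}{n_k-n_{k+1}}_q,\qquad P_k=\sum_{j\le k}(\eta_j'+\eta''_j-2n_j).$$

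Since $P_K=-1$, the last binomial vanishes unless $n_K=0$. For $K=1$ this is impossible, because it would give $P=\eta_1'+\eta_1''\ge0$. For $K>1$ we are left with the same coefficient for the sequences truncated to length $K-1$. Its value of $P$ is $-1-\eta'_K-\eta''_K$, which lies in the required range by monotonicity.

Suppose $P\le-2$. Solve (A.2) with $j=1$ for $A_{\eta'}$. In each resulting term $P$ is raised by one. The sequence stays non-increasing, because the coefficient of $A_{\eta'-e_k}$ vanishes when $\eta'_k=\eta'_{k+1}$. Its last entry drops by at most one. So every term vanishes by induction.

### A.3 Affine case

Let $\nu=[m]$ with $m\ge0$, and set $z^\gamma=e^{-\gamma}$. Choose a node $i$, and fix the components of $\gamma'$ and $\gamma''$ at all other nodes. The sum over the $i$-th components in $\mathcal N_\nu$ is $A_{\eta'}A^*_{\eta''}$ with $z=e^{-\alpha_i}$ and

$$\eta'_k=(\nu_k,\alpha_i)-\sum_{j\ne i}C_{ij}\gamma_k'^{\,j},\qquad\eta''_k=-\sum_{j\ne i}C_{ij}\gamma_k''^{\,j}.\tag{A.3}$$

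Both are partitions. Let $\rho$ be the Weyl vector. By (a) and $A_0A_0^*=1-z$, the series $e^{m\omega_0+\rho}\mathcal N_\nu$ is odd under the $i$-th simple reflection.

This holds for every $i$, and the support of the series is bounded above. The Weyl-Kac formula [18] therefore gives

$$e^{m\omega_0}\mathcal N_\nu=\mathcal D\sum_{\Lambda\text{ dominant}}c_\Lambda\operatorname{ch}V(\Lambda).\tag{A.4}$$

Here $\mathcal D$ is the Weyl denominator, and $c_\Lambda$ is the finite sum of the coefficients in (A.1) with $P_\infty=\Lambda$.

We now show that the terms of $c_\Lambda$ containing a non-dominant $P_k$ cancel. Group them by the largest index $K$ for which $P_K$ is not dominant, and by the tail $(\gamma_k)_{k>K}$. The tail and $\Lambda$ determine $P_k$ for all $k\ge K$. Within a group we thus sum over all $\gamma_1\ge\dots\ge\gamma_K\ge\gamma_{K+1}$ with a fixed total.

Subtract $\gamma_{K+1}$ from $\gamma_k$ and from $\nu_k$ for $k\le K$, and call the shifted sequence $\tilde\nu$. This preserves $P_k$ and $d_k$. It changes $\sum_{k\le K}(\gamma_k,\gamma_k)$ by a constant, since the total is fixed. By (A.1), the sum over the group is proportional to one coefficient of $\mathcal N_{\tilde\nu}$ truncated at $K$.

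Choose $i$ with $P_K^{(i)}\le-1$, and again fix the other components. The sequences (A.3), with $\tilde\nu$ in place of $\nu$, are non-increasing. The relevant coefficient has $P=P_K^{(i)}$, and

$$\eta_K'+\eta''_K\ge(\nu_K-\gamma_{K+1},\alpha_i)\ge(\nu_{K+1}-\gamma_{K+1},\alpha_i)=P^{(i)}_{K+1}-P^{(i)}_K\ge-P .$$

By (b) the group sums to zero. Hence $c_\Lambda$ is the sum restricted to sequences with all $P_k$ dominant.

For $m=0$, dominance at level zero forces $\gamma_k\in\mathbb Z\delta$, and each such term has coefficient $1$. So (A.4) gives $\mathcal N_0=\mathcal D/(e^{-\delta};e^{-\delta})_\infty$. Since $X_{[m]}=\mathcal N_{[m]}/\mathcal N_0$, equation (4.6) follows.
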